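\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Bochner-Riesz multipliers and a single grid]{Sparse bilinear forms for Bochner-Riesz multipliers on a single grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sparse bound for Bochner-Riesz multipliers due to Benea, Bernicot and Luque. The sparse collection is a grid of congruent cubes, selected as the maximizer of a finite list of numbers. The proof uses two standard Bessel function bounds, Plancherel's theorem and the Riesz-Thorin theorem.
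\end{abstract}

\maketitle

\section{Introduction}

Sparse domination grew out of the search for sharp weighted bounds for Calder\'on-Zygmund operators, notably in the work of Lerner \cite{Lerner} and Lacey \cite{Lacey}. Bernicot, Frey and Petermichl \cite{BFP} adapted it, using bilinear forms, to operators that are bounded only for a limited range of exponents. Benea, Bernicot and Luque \cite{BBL} then obtained the first sparse bound for Bochner-Riesz multipliers. Their proof is a recursive stopping time construction. It requires weak type bounds for two new maximal operators, and local estimates derived from the restriction theorem.

Lacey, Mena and Reguera \cite{LMR} simplified this proof by treating one frequency annulus at a time, and theirs is the closest earlier work. They introduce forms with non-local averages over a range of scales, prove an interpolation theorem for those forms, and apply it to three endpoint estimates. One of the three is an $L^p$ bound of Bochner-Riesz type, taken as input. Two further lemmas convert the non-local averages into local ones and merge the resulting sparse families. They reach more pairs of exponents than \cite{BBL} or the present paper. Endpoint results, which we do not consider, are in \cite{CCDO,KL,BRS2}.

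The aim of this paper is to prove the main theorem of \cite{BBL} directly. We cut the kernel in space, so that there are no tails. Each piece is controlled by one grid of cubes, with a constant that is summable over the pieces. Hence the whole operator is controlled by the grid that gives the largest form. The estimate for one piece follows from a $TT^*$ computation, which we carry out in full. We use no stopping time, no maximal function and no lemma about sparse forms. Neither the restriction theorem nor any case of the Bochner-Riesz conjecture is assumed.

The ingredients are classical. The spatial decomposition, the localization to cubes and the separate treatment of low frequencies come from Fefferman's papers \cite{F70,F73}, where the link with restriction is credited to Stein. Proposition \ref{prop:radial} is the argument of Tomas \cite{Tomas}, applied to a radial kernel in place of the surface measure. The idea of summing single-scale sparse bounds is that of \cite{LMR}; see also \cite{BRS1} for spatially localized pieces. Our choice of the best grid is an elementary substitute for the universal sparse form of Lacey and Mena \cite{LM}. What we contribute is the short route through these ideas, and the resulting domination by one grid.

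\medskip
Section \ref{sec:def} fixes the notation and states the result in the plane. The general result, Theorem \ref{thm:main}, is proved in Sections \ref{sec:control} and \ref{sec:prop}. Sections \ref{sec:plane} and \ref{sec:weights} contain two quick consequences, which are not needed for the main proof.

\section{Definitions and main results}\label{sec:def}

Throughout, $n\geq2$, $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ and $t_+=\max(t,0)$. Implicit constants depend only on $n$, $\delta$, the Lebesgue exponents and a fixed cutoff function.

\medskip
\paragraph{\bf Bochner-Riesz operators}
For $\delta>0$ let $m(\xi)=(1-|\xi|^2)_+^\delta$, and let $\B^\delta f=K*f$, where $\widehat K=m$. The kernel $K$ is smooth, real and radial. Let $\sigma_r$ be the surface measure on the sphere $\{|\xi|=r\}$. We shall use the two bounds
\begin{equation}\label{eq:bessel}
|K(x)|\lesssim(1+|x|)^{-\frac{n+1}2-\delta},\qquad
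|\widehat{\sigma_1}(x)|\lesssim(1+|x|)^{-\frac{n-1}2}.
\end{equation}
Indeed, $K$ and $\widehat{\sigma_1}$ are constant multiples of $|x|^{-\nu}J_\nu(2\pi|x|)$, with $\nu=\frac n2+\delta$ and $\nu=\frac n2-1$ respectively, and $|J_\nu(t)|\leq C_\nu\min(t^\nu,t^{-1/2})$; see \cite[Chapter IV]{SW}.

For $1<p<2$, let $\tilde\delta(p)$ be the infimum of the $\delta>0$ for which $\B^\delta$ is bounded on $L^p$. The necessary condition of Herz \cite{Herz} reads
\begin{equation}\label{eq:herz}
\tilde\delta(p)\geq\Big(\frac np-\frac{n+1}2\Big)_+ .
\end{equation}
Equality is the Bochner-Riesz conjecture. It holds for $n=2$ by \cite{CS}, and a proof for $n=3$ has been announced in \cite{OAI}. We need \eqref{eq:herz} only to compare our hypothesis with that of \cite{BBL}.

\medskip
\paragraph{\bf Sparse families and grids}
We write $\av{f}{E,r}=(|E|^{-1}\int_E|f|^r)^{1/r}$, and $6Q$ for the concentric dilate of a cube $Q$. In \cite{BBL}, a family $\mathcal S$ of dyadic cubes is called \emph{sparse} if, for every $P\in\mathcal S$, the maximal members of $\mathcal S$ strictly inside $P$ have total measure at most $|P|/2$. Let $\D_j$ be the grid of dyadic cubes of side $2^j$. No cube of $\D_j$ is strictly inside another, so $\D_j$ is sparse.

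In the plane, our result takes the following form, which contains \cite[Theorem 1]{BBL}.

\begin{theorem}\label{thm:plane}
Let $n=2$ and $\delta>\frac16$. For all compactly supported $f\in L^{6/5}$ and $g\in L^2$, there is an integer $j\geq0$ such that
\[
|\langle\B^\delta f,g\rangle|\leq C_\delta\sum_{Q\in\D_j}\av{f}{6Q,6/5}\av{g}{6Q,2}\,|Q|.
\]
\end{theorem}

\section{Control of the Bochner-Riesz multipliers by one grid}\label{sec:control}

Fix $1<p_0<2$, and put
\[
\theta:=\frac1{p_0}-\frac12,\qquad
\rho=\rho_n(p_0):=\max\Big\{n\theta-\frac12,\ \frac{n-1}2\,\theta\Big\}.
\]
The main theorem of \cite{BBL}, their Theorem 3, is stated for $\delta>\bar\delta_n(p_0)$, where
\[
\bar\delta_n(p_0):=\tilde\delta(p_1)+\frac{n-1}2\,\theta,\qquad p_1:=3-\frac2{p_0}=2(1-\theta).
\]
This index is at least $\rho$. Clearly $\bar\delta_n(p_0)\geq\frac{n-1}2\theta$. Moreover, by \eqref{eq:herz},
\begin{equation}\label{eq:compare}
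\tilde\delta(p_1)\geq(1-\theta)\,\tilde\delta(p_1)\geq\frac n2-(1-\theta)\frac{n+1}2=\frac{n+1}2\,\theta-\frac12,
\end{equation}
so that $\bar\delta_n(p_0)\geq n\theta-\frac12$. The next theorem therefore contains \cite[Theorem 3]{BBL}, with $\mathcal S=\D_j$. It also contains Theorem \ref{thm:plane}, since $\rho_2(6/5)=1/6$.

\begin{theorem}\label{thm:main}
Let $1<p_0<2$ and $\delta>\rho_n(p_0)$. There is a constant $C=C(n,p_0,\delta)$ with the following property. For all compactly supported $f\in L^{p_0}$ and $g\in L^2$, there is an integer $j\geq0$ such that
\[
|\langle\B^\delta f,g\rangle|\leq C\Lambda_j(f,g),\qquad\text{where}\quad
\Lambda_j(f,g):=\sum_{Q\in\D_j}\av{f}{6Q,p_0}\av{g}{6Q,2}\,|Q|.
\]
\end{theorem}

We first introduce the elementary kernels. Fix a real radial $\varphi\in C_c^\infty(\R^n)$, supported in $\{|x|\leq1\}$ and equal to $1$ on $\{|x|\leq\frac12\}$. Let $\psi(x)=\varphi(x)-\varphi(2x)$, and set
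\[
\psi_0=\varphi,\qquad \psi_j(x)=\psi(2^{-j}x)\quad(j\geq1),\qquad K_j=\psi_jK\quad(j\geq0).
\]
On the support of $\psi_j$ we have $|x|\leq2^j$ and $1+|x|\geq2^{j-2}$. Also
\begin{equation}\label{eq:partition}
\psi_0(x)+\dots+\psi_J(x)=1\qquad\text{for }|x|\leq2^{J-1}.
\end{equation}
For a real radial $k\in C_c^\infty(\R^n)$ we write $\widehat k(\xi)=\mu(|\xi|)$, with $\mu$ real, and define
\[
E(k):=\int_0^\infty\mu(r)^2(1+r)^{n-1}\,dr.
\]
The following two estimates are proved in Section \ref{sec:prop}.

\begin{proposition}\label{prop:radial}
Let $j\geq0$, and let $k\in C_c^\infty(\R^n)$ be real, radial and supported in $\{|x|\leq2^j\}$. Then, for all $f\in L^{p_0}$,
\[
\|k*f\|_2^2\lesssim(j+1)\,2^{j(1-(n+1)\theta)_+}E(k)\,\|f\|_{p_0}^2.
\]
\end{proposition}

\begin{proposition}\label{prop:energy}
For all $j\geq0$ we have $E(K_j)\lesssim2^{-j(1+2\delta)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
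Since $(1-(n+1)\theta)_+-1=2(\rho-n\theta)$, the two propositions give
\begin{equation}\label{eq:piece}
\|K_j*h\|_2\lesssim\varepsilon_j\,2^{-jn\theta}\|h\|_{p_0},\qquad
\varepsilon_j:=(j+1)^{1/2}\,2^{-j(\delta-\rho)},
\end{equation}
for all $h\in L^{p_0}$. The sequence $(\varepsilon_j)$ is summable because $\delta>\rho$.

For $Q\in\D_j$, the function $K_j*(f\one_Q)$ is supported in $6Q$. By the Cauchy-Schwarz inequality and \eqref{eq:piece},
\begin{align*}
|\langle K_j*f,g\rangle|
&\leq\sum_{Q\in\D_j}\|K_j*(f\one_Q)\|_2\,\|g\|_{L^2(6Q)}\\
&\lesssim\varepsilon_j\sum_{Q\in\D_j}|Q|^{-\theta}\|f\|_{L^{p_0}(6Q)}\|g\|_{L^2(6Q)}
=6^{n(1+\theta)}\varepsilon_j\,\Lambda_j(f,g),
\end{align*}
where the equality uses $\frac1{p_0}+\frac12=1+\theta$.

Choose $J\geq0$ so that $|x-y|\leq2^{J-1}$ for all $x\in\operatorname{supp}g$ and $y\in\operatorname{supp}f$. By \eqref{eq:partition},
\[
|\langle\B^\delta f,g\rangle|=\Big|\sum_{j=0}^J\langle K_j*f,g\rangle\Big|
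\lesssim\Big(\sum_{j=0}^\infty\varepsilon_j\Big)\max_{0\leq j\leq J}\Lambda_j(f,g).
\]
Take a $j$ at which the maximum is attained.
\end{proof}

\begin{remark}
If $p_0<\frac{2(n+1)}{n+3}$, then $\tilde\delta(p_1)>0$ and the first inequality in \eqref{eq:compare} is strict, so $\rho_n(p_0)<\bar\delta_n(p_0)$. We claim no novelty for the threshold $\rho_n(p_0)$ itself. It is the one dictated by $L^2$ restriction theory, and it already appears in the local estimates of \cite{BBL}. The examples in \cite[Section 5]{LMR} show that it cannot be lowered, even for general sparse families.
\end{remark}

\section{Estimates for the elementary kernels (Propositions \ref{prop:radial} and \ref{prop:energy})}\label{sec:prop}

\begin{proof}[Proof of Proposition \ref{prop:radial}]
Let $H=k*k$ and $H_i=\psi_iH$. The kernel $k$ is real and even, and $H$ is supported in $\{|x|\leq2^{j+1}\}$. Thus, by \eqref{eq:partition},
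\begin{equation}\label{eq:TT}
\|k*f\|_2^2=\langle H*f,f\rangle=\sum_{i=0}^{j+2}\langle H_i*f,f\rangle.
\end{equation}
We bound $H_i$ and $\widehat{H_i}$, using $\widehat H(\xi)=\mu(|\xi|)^2$ and polar coordinates.

First, by Fourier inversion and \eqref{eq:bessel},
\[
|H(x)|\leq\int_0^\infty\mu(r)^2\,r^{n-1}|\widehat{\sigma_1}(rx)|\,dr\lesssim E(k)\,(1+|x|)^{-\frac{n-1}2}.
\]
Here we used $r^2/(1+r|x|)\leq(1+r)^2/(1+|x|)$. Hence
\begin{equation}\label{eq:space}
\|H_i\|_\infty\lesssim2^{-i\frac{n-1}2}E(k).
\end{equation}

Second, $|\widehat{\psi_i}(\xi)|\lesssim2^{in}(1+2^i|\xi|)^{-n}$. A ball of radius $t$ meets any sphere in a set of area $O(t^{n-1})$. So, uniformly in $\xi$ and $r$,
\[
\int|\widehat{\psi_i}(\xi-\eta)|\,d\sigma_r(\eta)
\lesssim\sum_{l\geq0}2^{(i-l)n}\,\sigma_r\big(B(\xi,2^{l-i})\big)
\lesssim\sum_{l\geq0}2^{i-l}\lesssim2^i.
\]
Since $\widehat{H_i}=\widehat{\psi_i}*\widehat H$, integrating against $\mu(r)^2\,dr$ gives
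\begin{equation}\label{eq:freq}
\|\widehat{H_i}\|_\infty\lesssim2^iE(k).
\end{equation}

Now \eqref{eq:space} bounds convolution with $H_i$ from $L^1$ to $L^\infty$, and \eqref{eq:freq} bounds it on $L^2$. We apply the Riesz-Thorin theorem with respective weights $2\theta$ and $1-2\theta$, and obtain
\[
|\langle H_i*f,f\rangle|\leq\|H_i*f\|_{p_0'}\|f\|_{p_0}
\lesssim2^{i(1-(n+1)\theta)}E(k)\,\|f\|_{p_0}^2.
\]
Summing over $0\leq i\leq j+2$ in \eqref{eq:TT} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
We may assume $j\geq1$, since $\widehat{K_0}$ is a fixed Schwartz function. Write $\widehat{K_j}(\xi)=\mu(|\xi|)$. By Plancherel's theorem and \eqref{eq:bessel},
\[
\int_{1/2}^\infty\mu(r)^2(1+r)^{n-1}\,dr\lesssim\|K_j\|_2^2\lesssim2^{jn}\,2^{-j(n+1+2\delta)}=2^{-j(1+2\delta)}.
\]

For the remaining range, let $|\xi|\leq\frac12$ and fix an integer $N\geq\delta+\frac12$. Let $P_\xi$ be the Taylor polynomial of degree $N-1$ of $h\mapsto m(\xi-h)$ at $h=0$. The symbol $m$ is bounded on $\R^n$ and smooth in the open unit ball. Hence $|m(\xi-h)-P_\xi(h)|\lesssim|h|^N$ for all $h\in\R^n$, uniformly in $\xi$. All moments of $\widehat\psi$ vanish, because $\psi=0$ near the origin. Therefore
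\[
|\widehat{K_j}(\xi)|=\Big|\int\big(m(\xi-2^{-j}\eta)-P_\xi(2^{-j}\eta)\big)\,\widehat\psi(\eta)\,d\eta\Big|\lesssim2^{-jN}.
\]
So the range $r\leq\frac12$ contributes $O(2^{-j(1+2\delta)})$ to $E(K_j)$ as well.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Other exponents in the two-dimensional case}\label{sec:plane}

The symmetric estimate of \cite[Section 6]{BBL} also holds on one grid.

\begin{corollary}
Let $n=2$, $\delta>\frac16$, $\frac65\leq p<q\leq6$ and $\frac1p-\frac1q\leq\frac13$. For all compactly supported $f\in L^p$ and $g\in L^{q'}$, there is an integer $j\geq0$ such that
\[
|\langle\B^\delta f,g\rangle|\lesssim\sum_{Q\in\D_j}\av{f}{6Q,p}\av{g}{6Q,q'}\,|Q|.
\]
\end{corollary}

\begin{proof}
Averages increase with the exponent. So we may enlarge the interval $[\frac1q,\frac1p]$ inside $[\frac16,\frac56]$ until its length is $\frac13$. Take $p_0=\frac65$, so that $\theta=\frac13$. By duality, the bound \eqref{eq:piece} also holds from $L^2$ to $L^6$, and by interpolation it holds from $L^p$ to $L^q$. Since $\frac1p+\frac1{q'}=1+\theta$, the proof of Theorem \ref{thm:main} applies with H\"older's inequality in place of Cauchy-Schwarz.
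\end{proof}

\section{Quantitative weighted estimates}\label{sec:weights}

For a weight $w$ and $a,s>1$, the Muckenhoupt and reverse H\"older characteristics are
\[
[w]_{A_a}=\sup_B\,\av{w}{B,1}\av{w^{-1}}{B,1/(a-1)},\qquad
[w]_{RH_s}=\sup_B\frac{\av{w}{B,s}}{\av{w}{B,1}},
\]
where $B$ ranges over all balls. On a single grid, weighted bounds follow from H\"older's inequality alone. The exponent $1/p$ below is smaller than the exponent $\max\{\frac1{p-p_0},\frac1{2-p}\}$ in \cite[Section 7]{BBL}.

\begin{corollary}
Let $1<p_0<p<2$, $\delta>\rho_n(p_0)$ and $w\in A_{p/p_0}\cap RH_{(2/p)'}$. Then
\[
\|\B^\delta\|_{L^p(w)\to L^p(w)}\lesssim\big([w]_{A_{p/p_0}}[w]_{RH_{(2/p)'}}\big)^{1/p}.
\]
\end{corollary}

\begin{proof}
Put $W=[w]_{A_{p/p_0}}[w]_{RH_{(2/p)'}}$, $s=(2/p)'$ and $t=p_0/(p-p_0)$. Let $f$ and $g$ be bounded and compactly supported. For every ball $B$, H\"older's inequality gives
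\[
\av{f}{B,p_0}\leq\av{fw^{1/p}}{B,p}\,\av{w^{-1}}{B,t}^{1/p},\qquad
\av{g}{B,2}\leq\av{gw^{-1/p}}{B,p'}\,\av{w}{B,s}^{1/p},
\]
and by definition $\av{w^{-1}}{B,t}\av{w}{B,s}\leq W$. Apply this to the ball $B_Q$ circumscribed about $6Q$. For fixed $j$ these balls have bounded overlap, so
\[
\Lambda_j(f,g)\lesssim W^{1/p}\sum_{Q\in\D_j}\|fw^{1/p}\|_{L^p(B_Q)}\|gw^{-1/p}\|_{L^{p'}(B_Q)}
\lesssim W^{1/p}\|fw^{1/p}\|_p\,\|gw^{-1/p}\|_{p'},
\]
uniformly in $j$. The result follows from Theorem \ref{thm:main} by duality and density.
\end{proof}

\end{document}
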